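\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZU}{\mathbb{Z}_U}
\newcommand{\NU}{\overline{\mathbb{N}}_U}
\newcommand{\av}{{\bm\alpha}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fin}{\operatorname{Fin}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{From all Pisot numerations to tori and solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

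\begin{abstract}
Carton, Sudbery and Yassawi attached a group $\ZU$ to each Pisot numeration $U$ that preserves zeros, and proved that it is a torus when $U$ is unimodular and has standard initial conditions. We remove these three hypotheses. For every Pisot numeration we construct $\ZU$ and identify it as an explicit extension of a torus by a profinite group. It is a torus exactly in the unimodular case, and almost every element has a unique greedy expansion. The construction needs no recurrence. It applies to every numeration that \emph{weakly preserves zeros}, and we characterise the numerations with a dominant root that do so.
\end{abstract}

\maketitle

\section{Introduction}

Two integers are $p$-adically close when the base-$p$ expansion of their difference ends in many zeros, and completing $\Z$ for this notion of closeness produces the group $\Z_p$. One can try to do the same for greedy expansions along another sequence $U=(u_n)_{n\ge0}$. The natural candidates are the Pisot numerations, which satisfy the recurrence given by the minimal polynomial of a Pisot number $\beta$. The difficulty is that the number $\nu_U(x)$ of final zeros in the expansion of $|x|$ may collapse under addition.

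Carton, Sudbery and Yassawi \cite{CSY} say that $U$ \emph{preserves zeros} when the loss is bounded, and in that case they construct a group $\ZU$ of $U$-adic integers. Their main theorem assumes in addition that the initial conditions are \emph{standard}. It gives a continuous epimorphism $\Phi\colon\ZU\to\T^{d-1}$, where $d$ is the degree of $\beta$, and states that $\Phi$ is an isomorphism if $\beta$ is unimodular. They also show that preservation of zeros amounts to Condition~F of Frougny and Solomyak \cite{FS}, which many Pisot numbers fail.

In this article we replace $\nu_U$ by
\[
 \nu_U^*(x):=\sup\{\min(\nu_U(a),\nu_U(b)) : a,b\in\N,\ x=a-b\}.
\]
When $U$ preserves zeros, this changes neither the group nor its topology. But $\nu_U^*$ behaves well for every Pisot numeration, and our main result determines the resulting group in all cases. Put $\Z_\beta:=\varprojlim \Z[\beta]/\beta^n\Z[\beta]$.

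\begin{theorem}\label{thm:main}
Let $U$ be a Pisot numeration with arbitrary initial conditions, associated to a Pisot number $\beta$ with minimal polynomial $P$ of degree $d$.
\begin{enumerate}
\item There is an exact sequence of compact groups
\[
 0\longrightarrow\Z_\beta\longrightarrow\ZU\longrightarrow\T^{d-1}\longrightarrow0,
\]
and $\ZU$ is a torus if and only if $\beta$ is unimodular.
\item The dual group of $\ZU$ is $\xi^{-1}\Z[1/\beta]/\Z$, where $\xi:=P'(\beta)\lim u_n\beta^{-n}$.
\item Each element of $\ZU$ has at least one and boundedly many normalised expansions, and Haar-almost every element has exactly one.
\end{enumerate}
\end{theorem}

Concretely, $\ZU$ is the quotient of $\R^{d-1}\times\Z_\beta$ by the lattice spanned by the images of $\beta-u_1,\dots,\beta^{d-1}-u_{d-1}$. This lattice moves with the initial conditions. The gaps and overlaps observed in \cite{CSY} for nonstandard numerations disappear once this is taken into account; see Example~\ref{ex:initial}.

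Much of Theorem~\ref{thm:main} holds without any recurrence. Definition~\ref{def:weak} introduces \emph{weak preservation of zeros}, a property shared by all Pisot numerations and by all numerations that preserve zeros.

\begin{theorem}\label{thm:general}
Let $U$ be a numeration, recurrent or not, that weakly preserves zeros.
\begin{enumerate}
\item $\ZU$ is compact and metrisable, and has a continuous epimorphism with profinite kernel onto a torus of finite dimension.
\item Its dual group is $\Gamma_U/\Z$, where $\Gamma_U:=\{t\in\R: tu_n\to0 \bmod 1\}$.
\item Each element of $\ZU$ has at least one and boundedly many normalised expansions, and Haar-almost every element has exactly one.
\end{enumerate}
\end{theorem}

Our third result links the first two. It gives the exact range of Theorem~\ref{thm:general} among numerations with a dominant root.

\begin{theorem}\label{thm:range}
Let $U$ be a numeration such that $u_{n+1}/u_n\to\beta>1$. Then $U$ weakly preserves zeros if and only if $\beta$ is a Pisot number and $U$ satisfies, from some index on, the recurrence given by the minimal polynomial of $\beta$.
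\end{theorem}

After \cite{CSY}, the closest work is that of Iac\`o, Steiner and Tichy \cite{IST} on the odometers of Grabner, Liardet and Tichy \cite{GLT}. For each Pisot number $\beta$ they consider one numeration, built from the $\beta$-expansion of $1$. Under a condition (QM), which says that this numeration happens to satisfy the minimal recurrence, they prove that its odometer is measurably a rotation on a quotient of $\R^{d-1}\times\Z_\beta$. Their proof combines the tilings of Minervino and Steiner \cite{MS} with Barge's theorem \cite{Barge} that every Pisot number is weakly finitary. It covers at most one choice of initial conditions for each $\beta$, and none for the smallest Pisot number. Corollary~\ref{cor:odometer} covers every choice for every $\beta$. We also rely on Barge's theorem, but we use no tiling theory. We do not settle their question of whether (QM) is necessary for discrete spectrum.

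More recently, Chang and Verwee \cite{CV} obtained a toral model without Condition~F, and used it to study the last digits of primes. They treat unimodular recurrences with positive coefficients and standard initial conditions, and their expansions need not be greedy. Corollary~\ref{cor:primes} gives a statement of the same kind for greedy expansions, without these restrictions on the recurrence.

Several of our tools are borrowed. The presentation of $\ZU$ as a quotient of the group of bounded sequences is that of \cite{CSY}. Evaluating expansions at the conjugates of $\beta$ goes back to Rauzy \cite{Rauzy}, and the use of a non-Archimedean factor to Siegel \cite{Siegel}; the space we use is the one in \cite{MS,IST}. Our definition is modelled on Garsia's separation lemma \cite{Garsia} and on Hollander's Condition~W \cite{Hollander}. The idea of iterating the latter over a finite set comes from Akiyama \cite{Akiyama}.

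Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:group} we construct $\ZU$ and prove Theorem~\ref{thm:general}. In Section~\ref{sec:solenoid} we deduce Theorem~\ref{thm:main}, using Theorem~\ref{thm:range}. The latter is proved in Section~\ref{sec:W}, which depends only on Section~\ref{sec:prelim} and Definition~\ref{def:weak}, apart from its closing examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $\G$ be the additive group of bounded integer sequences $g=(g_n)_{n\ge0}$. We write $\|g\|_\infty:=\sup|g_n|$ for the \emph{norm} of $g$ and $\ord(g):=\inf\{n:g_n\ne0\}$ for its \emph{order}. A sequence is \emph{finite} if its support is finite. The sequence $e_n$ has a $1$ at index $n$ and zeros elsewhere. The \emph{head} $g_{[0:n)}\in\G$ is obtained from $g$ by setting all entries of index at least $n$ to zero.

A \emph{numeration} is a sequence $U=(u_n)_{n\ge0}$ of positive integers with $u_0=1$, which is eventually strictly increasing and has bounded ratios. We fix an integer $D$ with $u_{n+1}\le Du_n$ for all $n$. The \emph{value} of a finite sequence is $[g]_U:=\sum g_iu_i$, and for any $g\in\G$ we put $s_n(g):=[g_{[0:n)}]_U$. In the phrase ``for large $n$'', the threshold may depend on $U$ and on constants already chosen, but not on the integers or sequences quantified afterwards.

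A sequence $g$ of non-negative integers is \emph{normalised} if $s_n(g)<u_n$ for all $n$. Its entries are then less than $D$, and it stays normalised if some of them are replaced by zero. The set $\NU$ of normalised sequences is compact in the product topology. By the greedy algorithm, each $x\in\N$ is the value of exactly one finite normalised sequence $(x)_U$. For large $n$, this sequence is supported in $[0,n)$ if and only if $x<u_n$. For $x\in\Z$ we set $\nu_U(x):=\ord((|x|)_U)$.

We use three families of sets of integers:
\begin{align*}
 A_n(c)&:=\{[g]_U: g\text{ finite},\ \|g\|_\infty\le c,\ \ord(g)\ge n\},\\
 N_n&:=\{x\in\N:\nu_U(x)\ge n\},\\
 B_n&:=N_n-N_n=\{x\in\Z:\nu_U^*(x)\ge n\}.
\end{align*}
They decrease with $n$, the sets $A_n(c)$ and $B_n$ are symmetric, and
\[
 N_n\subset B_n\subset A_n(D),\qquad A_n(c)+A_n(c')\subset A_n(c+c').
\]

\subsection{Pisot numerations}

Let $\beta$ be a Pisot number, with minimal polynomial $P(X)=X^d-a_{d-1}X^{d-1}-\dots-a_0$. It is \emph{unimodular} if $|a_0|=1$. A \emph{Pisot numeration} associated to $\beta$ is a sequence of positive integers with $u_0=1$ and
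\begin{equation}\label{eq:rec}
 u_{n+d}=a_{d-1}u_{n+d-1}+\dots+a_0u_n\qquad(n\ge0).
\end{equation}
It is \emph{standard} if \eqref{eq:rec} holds for all $n>-d$ after setting $u_{-1}=\dots=u_{1-d}=0$.

Let $\av$ be the vector listing the real conjugates of $\beta$ other than $\beta$, and one conjugate from each complex pair. It lies in a product $V$ of copies of $\R$ and $\mathbb C$, which is an $\R$-algebra of dimension $d-1$. Put $\gamma:=\|\av\|_\infty<1$, or $\gamma:=1/2$ if $d=1$. Let $\sigma\colon\Z[\beta]\to V$ be the ring homomorphism with $\sigma(\beta)=\av$. The vectors $(\beta^i,\av^i)$, $0\le i<d$, form a basis of $\R\times V$, since a nonzero real polynomial of degree less than $d$ cannot vanish at all roots of $P$. Hence a subset of $\Z[\beta]$ on which both $x$ and $\sigma(x)$ are bounded is finite.

We need Binet's formula in the following form. Write $P(X)=(X-\beta)\sum_{i<d}b_iX^i$.

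\begin{lemma}\label{lem:binet}
The map $w\mapsto\xi(w):=\sum_{i<d}b_iw_i$ is a bijection from the integer solutions of \eqref{eq:rec} onto $\Z[\beta]$. For each such solution there is an $\R$-linear form $\psi$ on $V$ such that
\[
 w_n=\frac{\xi(w)}{P'(\beta)}\beta^n+\psi(\av^n)\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Each $b_i$ is a monic integer polynomial in $\beta$ of degree $d-1-i$. So the $b_i$ form a $\Z$-basis of $\Z[\beta]$, which gives the first claim. Choose $\lambda\in\R$ and $\psi$ so that $w_n=\lambda\beta^n+\psi(\av^n)$ for $n<d$. The recurrence extends this to all $n$. Since $\sum b_i\av^i=0$ and $\sum b_i\beta^i=P'(\beta)$, we get $\xi(w)=\lambda P'(\beta)$.
\end{proof}

Thus a Pisot numeration satisfies $u_n=\lambda\beta^n+O(\gamma^n)$, and $\lambda>0$ because $u_n\ge1$. In particular it is a numeration, and $\xi(U)$ is the number $\xi$ of Theorem~\ref{thm:main}.

\section{The $U$-adic integers}\label{sec:group}

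In our notation, $U$ \emph{preserves zeros} in the sense of \cite{CSY} if for each $c$ there is $K_c$ such that, for all $n$, the positive elements of $A_n(c)$ lie in $N_{n-K_c}$. We weaken this by allowing a small correction.

\begin{definition}\label{def:weak}
A numeration $U$ \emph{weakly preserves zeros} if the following hold for each integer $c\ge1$.
\begin{itemize}
\item[(Z1)] There is $\kappa_c>0$ such that, for large $n$, each nonzero $x\in A_n(c)$ satisfies $|x|\ge\kappa_cu_n$.
\item[(Z2)] For each $\varepsilon>0$ there is $K\ge1$ such that, for large $n$ and each $x\in A_n(c)$ with $x\ge0$, there exists $y\in N_{n-K}$ with $y<\varepsilon u_n$ and $x+y\in N_{n-K}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:strong}
If $U$ preserves zeros, then it weakly preserves zeros, and $\nu_U\le\nu_U^*\le\nu_U+K_D$.
\end{lemma}

\begin{proof}
A positive $x\in A_n(c)$ lies in $N_{n-K_c}$. For large $n$ this gives $x\ge u_{n-K_c}\ge D^{-K_c}u_n$, and we can take $y=0$. The inequalities follow from $\pm N_n\subset B_n\subset A_n(D)$.
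\end{proof}

\begin{example}
Every numeration with $u_n\mid u_{n+1}$ preserves zeros. So does the Ostrowski numeration of a badly approximable number $\theta$, by the classical estimate $\operatorname{dist}(x\theta,\Z)\asymp1/u_{\nu_U(x)}$ for $x\neq0$. Both families are uncountable, so most of their members satisfy no linear recurrence.
\end{example}

For the rest of this section, $U$ weakly preserves zeros. We fix $\kappa\in(0,1]$ for which (Z1) holds with $c=4D$.

\begin{lemma}\label{lem:concat}
For large $n$ we have $u_{n+1}\ge(1+\kappa)u_n$, and
\[
 (a+r)_U=(a)_U+(r)_U\qquad\text{for all }a\in N_n\text{ and }0\le r<\kappa u_n.
\]
\end{lemma}

\begin{proof}
The first claim is (Z1) for $u_{n+1}-u_n\in A_n(1)$. For the second we check that $g:=(a)_U+(r)_U$ is normalised. If $j<n$, then $s_j(g)=s_j((r)_U)<u_j$. If $j\ge n$, then $u_j-s_j((a)_U)$ is a positive element of $A_n(D)$. It therefore exceeds $r$, and $s_j(g)<u_j$.
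\end{proof}

By (Z2), for each $c$ there is $K$ such that
\begin{equation}\label{eq:AB}
 A_n(c)\subset B_{n-K}\qquad\text{for large }n.
\end{equation}
Taking $c=2D$ gives $B_n+B_n\subset B_{n-K}$. So the sets $B_n$ form a base of neighbourhoods of $0$ for a group topology on $\Z$, and the following set is a subgroup of $\G$.

\begin{definition}
Set $\HH_U^*:=\{g\in\G:\nu_U^*(s_n(g))\to\infty\}$. The group of \emph{$U$-adic integers} is $\ZU:=\G/\HH^*_U$, with quotient map $\pi$. A \emph{normalised expansion} of $z\in\ZU$ is a sequence $g\in\NU$ with $\pi(g)=z$.
\end{definition}

The subgroup $\HH_U$ of \cite{CSY} is defined in the same way from $\nu_U$. By Lemma~\ref{lem:strong}, it equals $\HH_U^*$ whenever $U$ preserves zeros.

\begin{proposition}\label{prop:compact}
The completion $Z$ of $\Z$ for the above topology is compact and metrisable. The map $g\mapsto\lim s_n(g)$ induces a group isomorphism $\ZU\to Z$, and its restriction to $\NU$ is continuous and onto.
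\end{proposition}

\begin{proof}
By (Z1) we have $\bigcap B_n=\{0\}$, so the topology is metrisable. Cutting greedy expansions at index $n$ shows that finitely many translates of $B_n$ cover $\Z$. Hence $Z$ is compact.

Let $g\in\G$. For $m\ge n$ we have $s_m(g)-s_n(g)\in A_n(\|g\|_\infty)$, so $(s_n(g))$ is a Cauchy sequence by \eqref{eq:AB}. Its limit defines a homomorphism $\G\to Z$ with kernel $\HH_U^*$. If $g$ is normalised, then $s_m(g)-s_n(g)\in N_n$, so that
\begin{equation}\label{eq:cyl}
 \lim_m s_m(g)\in s_n(g)+\overline{B_n}.
\end{equation}
This proves continuity on $\NU$. The image of $\NU$ is thus compact, and it contains $\N$. Finally $\N$ is dense in $Z$, since $u_n-x\to-x$ for each $x\in\N$.
\end{proof}

From now on we identify $\ZU$ with $Z$, and we write $m_U$ for its Haar probability measure.

\subsection{Normalised expansions in $\ZU$}

Put $F_n:=A_n(2D)\cap(-u_n,u_n)$ and $M:=\lceil2/\kappa\rceil$. For large $n$, distinct elements of $F_n$ are at least $\kappa u_n$ apart, so $F_n$ has at most $M$ elements.

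\begin{lemma}\label{lem:fibre}
If $g,g'\in\NU$ and $\pi(g)=\pi(g')$, then $s_n(g'-g)\in F_n$ for all $n$. Consequently each element of $\ZU$ has at most $M$ normalised expansions.
\end{lemma}

\begin{proof}
Choose $m\ge n$ with $s_m(g'-g)\in B_n\subset A_n(D)$. As $s_m(g'-g)-s_n(g'-g)$ is also in $A_n(D)$, we get $s_n(g'-g)\in A_n(2D)$. Moreover $s_n(g)$ and $s_n(g')$ lie in $[0,u_n)$. This proves the first claim. If one element had $M+1$ expansions, then their heads of some large length $n$ would be distinct, and so would have distinct values. Subtracting one of these values would give $M+1$ elements of $F_n$.
\end{proof}

When a Pisot numeration preserves zeros, a normalised sequence with infinitely many long blocks of zeros is alone in its class \cite{CSY}. The next lemma constructs blocks that play this role in general. They absorb all the possible differences in $F_n$ at once.

\begin{lemma}\label{lem:barrier}
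There is $R\ge1$ such that, for each large $n$, there is $y_n\in\N$ with $(y_n)_U$ supported in $[n-R,n)$ and with the following properties.
\begin{itemize}
\item[(a)] If $a\in N_n$ and $0\le r<u_{n-R}$, then $(a+y_n+r)_U=(a)_U+(y_n)_U+(r)_U$.
\item[(b)] Let $g,g'\in\NU$ satisfy $\pi(g)=\pi(g')$. If $g$ agrees with $(y_n)_U$ on $[n-R,n)$, then $g$ and $g'$ agree on $[0,n-R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be given by (Z2) for $c=3D$ and $\varepsilon=\kappa$, and put $n_i:=n-iK$. List the non-negative elements of $F_n$ as $x_1,\dots,x_M$, with repetitions if necessary. We construct $Y_0=0,Y_1,\dots,Y_M\in\N$ such that
\begin{itemize}
\item[(i)] $(Y_i)_U$ is supported in $[n_i,n)$, and $(a+Y_i)_U=(a)_U+(Y_i)_U$ for all $a\in N_n$;
\item[(ii)] $Y_i+x_j\in N_{n_i}$ for $1\le j\le i$;
\item[(iii)] $Y_i+x\le-\kappa u_{n_i}$ for each negative $x\in F_n$.
\end{itemize}
For $i=0$ only (iii) needs an argument, and it follows from (Z1).

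Suppose that $Y_i$ is given, with $i<M$. Since $Y_i+x_{i+1}\in A_{n_i}(3D)$, there is $y\in N_{n_{i+1}}$ with $y<\kappa u_{n_i}$ and $Y_i+x_{i+1}+y\in N_{n_{i+1}}$. Set $Y_{i+1}:=Y_i+y$. The integers $Y_i$, $a+Y_i$ and $Y_i+x_j$ with $j\le i$ all lie in $N_{n_i}$. By Lemma~\ref{lem:concat}, adding $y$ to any of them just inserts the digits of $y$ in the positions $[n_{i+1},n_i)$. This gives (i) and (ii). If $x\in F_n$ is negative, then $Y_{i+1}+x$ is a negative element of $A_{n_{i+1}}(3D)$, and (Z1) gives (iii).

Put $y_n:=Y_M$. By the growth estimate in Lemma~\ref{lem:concat}, we can choose $R\ge MK$, independent of $n$, such that $u_{n-R}\le\kappa u_{n_M}$ for large $n$. Then (a) follows from (i) and Lemma~\ref{lem:concat}.

In (b) we have $s_n(g)=y_n+r$, where $r:=s_{n-R}(g)<\kappa u_{n_M}$. By Lemma~\ref{lem:fibre}, $s_n(g')=y_n+x+r$ for some $x\in F_n$. Since $s_n(g')\ge0$, property (iii) forces $x\ge0$. Thus $y_n+x\in N_{n_M}$ by (ii), and Lemma~\ref{lem:concat} yields
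\[
 g'_{[0:n)}=(y_n+x)_U+(r)_U=(y_n+x)_U+g_{[0:n-R)}.
\]
The first term on the right vanishes on $[0,n-R)$.
\end{proof}

\begin{proposition}\label{prop:unique}
For $m_U$-almost every $z\in\ZU$, the normalised expansion of $z$ is unique.
\end{proposition}

\begin{proof}
We first bound $m_U(\overline{B_n})$. If two integer translates $i+\overline{B_n}$ and $i'+\overline{B_n}$ meet, then $i-i'$ is in the closure of $B_n-B_n$. Hence it is in $B_n-B_n+B_n\subset A_n(3D)$. For large $n$, the translates with $0\le i<\kappa u_n$ are therefore disjoint, and
\begin{equation}\label{eq:haar}
 m_U(\overline{B_n})\le\frac1{\kappa u_n}.
\end{equation}

Say that $g$ has a \emph{barrier at $j$} if it agrees with $(y_{jR})_U$ on $[(j-1)R,jR)$. By Lemma~\ref{lem:barrier}(b), a normalised sequence with infinitely many barriers is the only expansion of its image. Fix a large $k$, and let $X_k$ be the compact set of $g\in\NU$ with no barrier at any $j>k$. It suffices to show that $m_U(\pi(X_k))=0$.

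Let $J>k$. For $k\le j\le J$, let $C_j$ be the set of integers $0\le x<u_{JR}$ such that $(x)_U$ has no barrier at any of $j+1,\dots,J$. Then $|C_J|=u_{JR}$. Group the integers into classes according to their digits of index at least $jR$, so that $C_j$ is a union of classes. Each class has at most $u_{jR}$ elements, and its least element $a$ lies in $N_{jR}$. By Lemma~\ref{lem:barrier}(a), the class contains the integers $a+y_{jR}+r$ with $0\le r<u_{(j-1)R}$, and these have a barrier at $j$. Hence $|C_{j-1}|\le(1-D^{-R})|C_j|$ for $k<j\le J$.

By \eqref{eq:cyl} we have $\pi(X_k)\subset C_k+\overline{B_{JR}}$. So \eqref{eq:haar} gives
\[
 m_U(\pi(X_k))\le\kappa^{-1}(1-D^{-R})^{J-k},
\]
and we let $J\to\infty$.
\end{proof}

\subsection{The characters of $\ZU$}

Since $\Z$ is dense in $\ZU$, a character is determined by its value at $1$.

\begin{proposition}\label{prop:dual}
The map $x\mapsto e^{2\pi itx}$ on $\Z$ extends to a character of $\ZU$ if and only if $t\in\Gamma_U$.
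\end{proposition}

\begin{proof}
The condition is necessary because $u_n\to0$ in $\ZU$. Conversely, suppose that $tu_n\equiv\varepsilon_n\bmod1$ with $|\varepsilon_n|\le1/2$ and $\varepsilon_n\to0$. For finite $g$ put $\phi(g):=\sum g_i\varepsilon_i$, so that $\phi(g)\equiv t[g]_U\bmod1$. As $B_n\subset A_n(D)$, continuity will follow once we show that $\sum|\varepsilon_n|<\infty$.

By Lemma~\ref{lem:concat} there is $C$ with $3D\sum_{i\le n}u_i\le Cu_n$ for all $n$. There is also $K\ge1$ with the following property.
\begin{itemize}
\item[($*$)] For large $n$ and all $n'\ge n$, each $x\in A_n(3D)$ with $|x|\le Cu_{n'}$ is the value of a sequence of norm at most $D$ supported in $[n-K,n'+K]$.
\end{itemize}
Indeed, (Z2) with $\varepsilon=1$ writes $|x|$ as a difference of two elements of $N_{n-K}$ smaller than $(C+1)u_{n'}$. This bound is at most $u_{n'+K}$ after enlarging $K$.

We claim that there is $n_0$ such that $\phi(h)=0$ for every finite $h$ with $\|h\|_\infty\le3D$, $\ord(h)\ge n_0$ and $[h]_U=0$. For such $h$, the integer $s_n(h)=-[h-h_{[0:n)}]_U$ lies in $A_n(3D)$ and has modulus at most $Cu_n$. For $n\ge n_0$, let $w^{(n)}$ be a sequence of value $s_n(h)$ given by ($*$) with $n'=n$. We take $w^{(n)}=0$ when $s_n(h)=0$, which is so for $n=n_0$ and beyond the support of $h$. Then
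\[
 h=\sum_{n\ge n_0}r^{(n)},\qquad\text{where } r^{(n)}:=w^{(n)}+h_ne_n-w^{(n+1)}.
\]
Each $r^{(n)}$ has value $0$, so $\phi(r^{(n)})$ is an integer. Its modulus is at most $5D(2K+2)\sup_{i\ge n-K}|\varepsilon_i|$, which is less than $1$ if $n_0$ is large. This proves the claim.

Now let $m\ge n_0$ and $J:=\lfloor(m-n_0)/K\rfloor$. Start from $g^{(0)}:=e_m$ and apply ($*$) repeatedly to $2[g^{(j)}]_U$. For $j\le J$ we obtain a sequence $g^{(j)}$ of value $2^ju_m$ and norm at most $D$, supported in $[m-jK,m+jK]$. The claim applies to $2g^{(j)}-g^{(j+1)}$ for $j<J$. Therefore
\[
 2^J|\varepsilon_m|=|\phi(g^{(J)})|\le D(2JK+1),
\]
and $\varepsilon_m$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In view of Propositions~\ref{prop:compact}, \ref{prop:unique} and~\ref{prop:dual} and Lemma~\ref{lem:fibre}, only the epimorphism remains. By Hurewicz's theorem \cite[Theorem~1.12.2]{Engelking}, a continuous surjection of compact metric spaces whose fibres have at most $M$ points raises dimension by at most $M-1$. Since $\NU$ has dimension zero, $r:=\dim\ZU$ is finite. The dimension of a compact abelian group is the torsion-free rank of its dual \cite[(24.28)]{HR}. So $\Gamma_U/\Z$ contains a copy of $\Z^r$ with torsion quotient. Dually, $\ZU$ maps onto $\T^r$ with profinite kernel.
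\end{proof}

\subsection{What uniqueness yields}

The \emph{odometer} $\tau\colon\NU\to\NU$ of \cite{GLT} is the following Borel map. If $s_n(g)+1<u_n$ for all sufficiently large $n$, then $\tau(g)$ is obtained by replacing a sufficiently long head $g_{[0:n)}$ by $(s_n(g)+1)_U$. Otherwise $\tau(g):=0$; in this case $s_n(g)=u_n-1$ infinitely often, so $\pi(g)=-1$. In both cases $\pi(\tau(g))=\pi(g)+1$. General criteria for unique ergodicity are given in \cite{BG}, and the point of the next statement is the spectrum.

\begin{corollary}\label{cor:odometer}
If $U$ weakly preserves zeros, then $\tau$ has a unique invariant probability measure $\mu$, and $\pi$ is a measurable isomorphism from $(\NU,\tau,\mu)$ to $(\ZU,+1,m_U)$. Thus $\tau$ has discrete spectrum, with eigenvalues $e^{2\pi it}$, $t\in\Gamma_U$.
\end{corollary}

\begin{proof}
Take a Borel set of full measure whose elements have a unique expansion. By compactness of $\NU$, the expansion depends continuously on the element of this set. Hence exactly one probability measure $\mu$ on $\NU$ projects to $m_U$, and $\pi$ is an isomorphism of the two measure spaces. The measure $\tau_*\mu$ also projects to $m_U$, so it equals $\mu$. Finally, any $\tau$-invariant probability measure projects to a measure invariant under the dense subgroup $\Z$, that is, to $m_U$.
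\end{proof}

\begin{corollary}\label{cor:primes}
Let $U$ weakly preserve zeros. Then $\ZU$ is connected if and only if no prime divides all but finitely many $u_n$. In that case each block of last digits has the same frequency among the primes as among the natural numbers.
\end{corollary}

\begin{proof}
The group is connected if and only if $\Gamma_U/\Z$ is torsion-free, that is, $1/p\notin\Gamma_U$ for every prime $p$. This is the stated condition. Under it, each nontrivial character comes from an irrational $t$. By Vinogradov's theorem \cite{Vinogradov}, $tp$ is then equidistributed modulo $1$ as $p$ runs over the primes. So the primes are equidistributed in $\ZU$. Every limit of the empirical measures of the sequences $(p)_U$ therefore projects to $m_U$, and equals $\mu$. The same holds with $\N$ in place of the primes. A block of last digits defines a clopen subset of $\NU$, so both frequencies equal its $\mu$-measure.
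\end{proof}

\section{From $\ZU$ to a solenoid}\label{sec:solenoid}

In this section $U$ is any Pisot numeration. It weakly preserves zeros by Theorem~\ref{thm:range}. If $U$ preserves zeros, then Lemma~\ref{lem:strong} suffices here, and Barge's theorem is not needed.

By \eqref{eq:rec} there is a group homomorphism $\omega\colon\Z[\beta]\to\Z$ with $\omega(\beta^n)=u_n$ for all $n$. Writing $[g]_\beta:=\sum g_i\beta^i$ for finite $g$, we have $\omega([g]_\beta)=[g]_U$. Since $\omega(1)=1$, we have $\Z[\beta]=\Z\oplus L$, where
\[
 L:=\ker\omega=\bigoplus_{i=1}^{d-1}\Z\,(\beta^i-u_i).
\]

\begin{lemma}\label{lem:lattice}
The map $\sigma$ sends $L$ isomorphically onto a lattice of $V$. The covolume of this lattice is $\xi$ times a constant that depends only on $\beta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:binet}, $\omega(x)=\lambda x+\psi(\sigma(x))$ with $\lambda=\xi/P'(\beta)>0$. The linear map $(s,v)\mapsto(\lambda s+\psi(v),v)$ of $\R\times V$ has determinant $\lambda$. It sends the lattice $\{(x,\sigma(x)):x\in\Z[\beta]\}$ to the lattice with basis $(1,\sigma(1))$ and $(0,\sigma(\beta^i-u_i))$, $1\le i<d$. Both claims follow.
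\end{proof}

Let $E:=V\times\Z_\beta$, and define $\delta\colon\Z[\beta]\to E$ by $\delta(x):=(\sigma(x),x)$. By Lemma~\ref{lem:lattice}, $\LL_U:=\delta(L)$ is a discrete subgroup of $E$. The series
\[
 \Psi(g):=\sum_{n\ge0}g_n\delta(\beta^n)
\]
defines a homomorphism $\Psi\colon\G\to E$, and it converges uniformly on sets of bounded norm.

\begin{proposition}\label{prop:model}
The map $\Psi$ induces an isomorphism of topological groups $\Theta\colon\ZU\to E/\LL_U$.
\end{proposition}

\begin{proof}
Define $\Theta$ on $\Z$ by $\Theta(x):=\delta(x)+\LL_U$. For finite $g$ we have $[g]_\beta-[g]_U\in L$, so $\Theta([g]_U)=\Psi(g)+\LL_U$. Since $B_n\subset A_n(D)$, the sets $\Theta(B_n)$ shrink to $0$. Hence $\Theta$ extends continuously to $\ZU$, and $\Theta(\pi(g))=\Psi(g)+\LL_U$ for all $g\in\G$. As $\ZU$ is compact, it remains to show that $\Theta$ is bijective.

For surjectivity it suffices that $\delta(\Z[\beta])=\delta(\Z)+\LL_U$ be dense in $E$. Given $(v,z)\in E$ and $n$, choose $x\in\Z[\beta]$ congruent to $z$ modulo $\beta^n$. By Lemma~\ref{lem:lattice}, there is $y\in L$ such that $\sigma(y)$ is within a fixed distance of $\av^{-n}(v-\sigma(x))$. Then $x+\beta^ny$ is still congruent to $z$ modulo $\beta^n$, and $\sigma(x+\beta^ny)=v+O(\gamma^n)$.

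For injectivity, suppose that $\Psi(g)=\delta(y)$ with $g\in\G$ and $y\in L$. The $\Z_\beta$-coordinate of this equality says that
\[
 x_n:=\beta^{-n}\bigl([g_{[0:n)}]_\beta-y\bigr)
\]
lies in $\Z[\beta]$ for all $n$. The $V$-coordinate says that $\sigma(x_n)=-\sum_{i\ge0}g_{n+i}\av^i$, which is bounded. Also $|x_n|\le\|g\|_\infty/(\beta-1)+|y|$. So $x_n$ takes finitely many values, and its coordinates in the basis $1,\beta,\dots,\beta^{d-1}$ are bounded by some $c$. Since $\omega(y)=0$, we obtain
\[
 s_n(g)=\omega(\beta^nx_n)\in A_n(c).
\]
By \eqref{eq:AB}, $g\in\HH_U^*$.
\end{proof}

Our topology is the one used in \cite{CSY}, namely the quotient of the topology defined on $\G$ by $\|g\|_U:=\sum|g_n|\gamma^n$. Indeed, $\|g\|_U$ bounds the $V$-coordinate of $\Psi(g)$, and $\|g\|_U<\gamma^n$ forces $\ord(g)>n$. So $\Psi$, and hence $\pi$, is continuous for $\|\cdot\|_U$, which means that the quotient topology is at least as fine as ours. The quotient topology is also compact, because $\NU$ is compact for $\|\cdot\|_U$ and maps onto $\ZU$. As ours is Hausdorff, the two coincide.

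\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The projection $E\to V$ induces an epimorphism
\[
 E/\LL_U\to V/\sigma(L)\cong\T^{d-1}.
\]
Its kernel is the image of $\{0\}\times\Z_\beta$, and this subgroup meets $\LL_U$ trivially by Lemma~\ref{lem:lattice}. This gives the exact sequence. The group $\Z[\beta]/\beta^n\Z[\beta]$ has order $|a_0|^n$. So $\Z_\beta$ is trivial if $\beta$ is unimodular, and is a Cantor set otherwise. In the second case $\ZU$, being locally homeomorphic to $E$, is not locally connected and is not a torus.

(2) By Proposition~\ref{prop:dual}, we must show that $\Gamma_U=\xi^{-1}\Z[1/\beta]$. We follow the classical argument of Pisot and Vijayaraghavan \cite[Chapter~VIII]{Cassels}. Note that $\Z[1/\beta]=\bigcup_m\beta^{-m}\Z[\beta]$, as $P$ is monic. Let $t\in\Gamma_U$, and let $w_n$ be an integer nearest to $tu_n$. The integers $w_{n+d}-\sum_{i<d}a_iw_{n+i}$ tend to $0$, so some shift $w':=(w_{n+m})_{n\ge0}$ satisfies \eqref{eq:rec}. Comparing leading terms in Lemma~\ref{lem:binet} gives $t\xi\beta^m=\xi(w')\in\Z[\beta]$. Conversely, if $t\xi\beta^m\in\Z[\beta]$, then this number is $\xi(w')$ for an integer solution $w'$, and $tu_{n+m}-w'_n=O(\gamma^n)$.

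(3) This is part of Theorem~\ref{thm:general}.
\end{proof}

We can now locate the map $\Phi$ of \cite{CSY}. It is induced by $g\mapsto\sum g_n\av^{n+d-1}$, with values in $V/\sigma(L_0)$, where $L_0$ is spanned by $1,\dots,\beta^{d-2}$. For standard $U$, the integer $\omega(x)$ is the coefficient of $\beta^{d-1}$ in $\beta^{d-1}x$. So $\beta^{d-1}L\subset L_0$, with index $[\Z[\beta]:\beta^{d-1}\Z[\beta]]=|a_0|^{d-1}$. Thus $\Phi$ is our epimorphism followed by a covering of that degree. Its kernel is uncountable whenever $\beta$ is not unimodular.

\begin{corollary}\label{cor:pisot}
Let $U$ be a Pisot numeration.
\begin{enumerate}
\item The translates of $\Psi(\NU)$ by $\LL_U$ cover $E$ and overlap in null sets.
\item Let $\tilde U$ be another Pisot numeration, with parameters $\tilde\beta$ and $\tilde\xi$. The two odometers are measurably isomorphic if and only if $\Z[1/\beta]=\Z[1/\tilde\beta]$ and $\xi/\tilde\xi$ is a unit of this ring.
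\item If $d\ge2$, no continuous multiplication makes $\ZU$ a ring with identity.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) This follows from Propositions~\ref{prop:compact}, \ref{prop:unique} and~\ref{prop:model}, since a point lying in two translates projects to an element with two expansions.

(2) By Corollary~\ref{cor:odometer} and the Halmos--von Neumann theorem, the odometers are isomorphic if and only if $\Gamma_U=\Gamma_{\tilde U}$. Now $\Gamma_U=\xi^{-1}\Z[1/\beta]$ determines the ring $\Z[1/\beta]=\{s\in\R:s\Gamma_U\subset\Gamma_U\}$, and the claim follows.

(3) We use the standard argument for compact rings. For a character $\chi$, the map $x\mapsto(y\mapsto\chi(xy))$ is a continuous homomorphism into the discrete dual group. It is therefore trivial on the connected component of $0$. Taking $y$ to be the identity shows that every character is trivial on this component. But the component contains the image of $V$, which is nonzero.
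\end{proof}

Part (3) accounts for the difficulty, noted in \cite{CSY}, of finding a ring structure on $\ZU$.

\section{Condition W}\label{sec:W}

We now prove the two implications of Theorem~\ref{thm:range}.

\subsection{From weak preservation of zeros to Pisot numbers}

We use the following theorem of Feng \cite{Feng}, which sharpens a characterisation of Pisot numbers due to Bugeaud \cite{Bugeaud}. If $\beta>1$ is not a Pisot number and $c>\beta-1$ is an integer, then the numbers $[g]_\beta$, with $g$ finite and $\|g\|_\infty\le c$, are dense in $\R$.

\begin{proposition}
Let $U$ be a numeration satisfying \textup{(Z1)}, with $u_{n+1}/u_n\to\beta>1$. Then $\beta$ is a Pisot number and \eqref{eq:rec} holds for large $n$.
\end{proposition}

\begin{proof}
Let $g$ be finite with $\|g\|_\infty\le c$. The numbers $\rho_n:=u_n^{-1}\sum_i g_iu_{n+i}$ converge to $[g]_\beta$. By (Z1), for large $n$ either $\rho_n=0$ or $|\rho_n|\ge\kappa_c$. So either $[g]_\beta=0$ or $|[g]_\beta|\ge\kappa_c$, and $\beta$ is Pisot by Feng's theorem. If $g$ is the sequence of coefficients of $P$, then $\rho_n\to0$, and hence $\rho_n=0$ for large $n$.
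\end{proof}

\subsection{From Condition W to weak preservation of zeros}

The \emph{$\beta$-expansion} of a real number $x\ge0$ is its unique representation $x=\sum_{i\le k}f_i\beta^i$ with $f_i\in\N$ and $\sum_{i<j}f_i\beta^i<\beta^j$ for all $j\in\Z$. Let $\Fin(\beta)$ be the set of $x\ge0$ whose $\beta$-expansion has finitely many nonzero digits. The conclusion of the following theorem is known as Condition~W.

\begin{theorem}[Barge \cite{Barge}]\label{thm:barge}
Let $\beta$ be a Pisot number. For each $x\in\Z[1/\beta]$ with $x\ge0$ and each $\varepsilon>0$, there is $y\in\Fin(\beta)$ with $y<\varepsilon$ and $x+y\in\Fin(\beta)$.
\end{theorem}

Let $\beta$ be a Pisot number, and let $U$ be a numeration satisfying \eqref{eq:rec} for $n\ge n_0$. Lemma~\ref{lem:binet}, applied to a shift of $U$, gives $u_n=\lambda\beta^n+O(\gamma^n)$ with $\lambda>0$. If $g$ is finite and $\|g\|_\infty\le c$, then $[g]_\beta$ is an algebraic integer whose images under the other $d-1$ embeddings have modulus at most $c/(1-\gamma)$. Taking the field norm gives Garsia's inequality:
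\begin{equation}\label{eq:garsia}
 [g]_\beta=0\quad\text{or}\quad|[g]_\beta|\ge\eta_c:=\bigl((1-\gamma)/c\bigr)^{d-1}.
\end{equation}
Part (2) of the next lemma appears in \cite{CSY} for Pisot numerations.

\begin{lemma}\label{lem:sign}
Let $c\ge1$. The following hold for large $n$.
\begin{enumerate}
\item Let $g$ be finite, with $\|g\|_\infty\le c$ and $\ord(g)\ge n$. Then either $[g]_U=[g]_\beta=0$, or these two numbers have the same sign and $|[g]_U|\ge\eta_cu_n/2$.
\item A finite $\beta$-expansion of order at least $n$ is normalised for $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $[g]_\beta=0$, then $P$ divides $\sum_i g_{n+i}X^i$, and $[g]_U=0$ as soon as $n\ge n_0$. Otherwise \eqref{eq:garsia}, applied to the shifted sequence, gives $|[g]_\beta|\ge\eta_c\beta^n$. Since $[g]_U=\lambda[g]_\beta+O(c\gamma^n)$, the claim follows.

(2) Let $f$ be such an expansion. For $j\le n$ we have $s_j(f)=0<u_j$. For $j>n$, apply (1) with $c=\lceil\beta\rceil$ to the sequence $e_j-f_{[0:j)}$, whose $\beta$-value is positive.
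\end{proof}

\begin{proposition}
A numeration that satisfies \eqref{eq:rec} for large $n$ weakly preserves zeros.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:sign}(1) gives (Z1). To prove (Z2), fix $c$ and $\varepsilon$, and put $c':=c+\lceil\beta\rceil$. The element $0\in A_n(c)$ needs no correction. So let $g$ be finite, with $\|g\|_\infty\le c$, $\ord(g)\ge n$ and $[g]_U>0$. For large $n$, the number $X:=\beta^{-n}[g]_\beta$ is positive. Cut its $\beta$-expansion at the radix point:
\[
 X=[f]_\beta+x,\qquad 0\le x<1,
\]
where $f$ consists of the digits of non-negative index. The number $x=X-[f]_\beta$ is the $\beta$-value of a finite sequence of norm at most $c'$. So $\sigma(x)$ is bounded, and $x$ lies in a finite subset $S$ of $\Z[\beta]\cap[0,1)$ that depends only on $\beta$ and $c$.

For each $j\ge0$, the number
\[
 \beta^j-[f_{[0:j)}]_\beta-x=\beta^j+[f-f_{[0:j)}]_\beta-X
\]
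is positive, and is also the $\beta$-value of a finite sequence of norm at most $c'$. By \eqref{eq:garsia},
\begin{equation}\label{eq:room}
 [f_{[0:j)}]_\beta+x+\eta_{c'}\le\beta^j\qquad(j\ge0).
\end{equation}

For each $x\in S$, use Theorem~\ref{thm:barge} to fix $y\in\Fin(\beta)$ with $y<\min(\varepsilon/2,\eta_{c'})$ and $x+y\in\Fin(\beta)$. As $S$ is finite, there is $K\ge1$ such that none of the numbers $y$ and $x+y$ has a nonzero digit of index less than $-K$. By \eqref{eq:room}, we have $x+y<1$, and the $\beta$-expansion of $X+y$ is $f$ followed by the digits of $x+y$.

Hence $\beta^ny$ and $\beta^n(X+y)$ have finite $\beta$-expansions $h$ and $h'$ of order at least $n-K$, and $[h'-h-g]_\beta=0$. For large $n$, Lemma~\ref{lem:sign} shows that $h$ and $h'$ are normalised for $U$ and that $[h']_U=[g]_U+[h]_U$. So both $[h]_U$ and $[g]_U+[h]_U$ lie in $N_{n-K}$. Finally $[h]_U=\lambda\beta^ny+O(1)<\varepsilon u_n$ for large $n$.
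\end{proof}

This completes the proof of Theorem~\ref{thm:range}. We end with examples that lie outside the main theorem of \cite{CSY}.

\begin{example}
Let $U=1,2,6,16,\dots$ be the standard numeration for $X^2-2X-2$, so that $\xi=\beta=1+\sqrt3$. Since $\beta^2=2(2+\sqrt3)$ and $2+\sqrt3$ is a unit, $\Gamma_U=\Z[1/2]\oplus\Z[1/2]\sqrt3$. Hence $\ZU$ is the product of $\Z_2$ and the dyadic solenoid.
\end{example}

\begin{example}
The Pisot root of $X^2-3X+1$ fails Condition~F, so no associated numeration preserves zeros. For all of them $\ZU$ is a circle.

For the smallest Pisot number, with $P=X^3-X-1$, the standard initial conditions give $u_1=0$, and (QM) fails \cite{IST}. Theorem~\ref{thm:main} gives $\ZU\cong\T^2$ for every Pisot numeration associated to this number, for instance $1,2,2,3,4,5,7,9,\dots$.
\end{example}

\begin{example}\label{ex:initial}
For $P=X^3-X^2-2X-1$, the last figure of \cite{CSY} shows the tiles for the initial values $(u_0,u_1,u_2)=(1,1,3)$, $(1,1,2)$ and $(1,2,5)$. The first is standard and gives a tiling, the second leaves gaps, and the third produces overlaps. The three values of $\xi$ are $\beta^2$, $\beta^2-1$ and $\beta^2+\beta+1$. By Lemma~\ref{lem:lattice} and Corollary~\ref{cor:pisot}, the second and third tiles have about $0.78$ and $1.68$ times the area of the first. Each of the three tiles the plane under its own lattice.
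\end{example}

\end{document}
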